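\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Poisson summation for Rankin-Selberg monoids]{The Poisson summation formula for Rankin-Selberg monoids of arbitrary rank}
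\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and let $B_1,B_2$ be two matrix algebras, or two central division algebras, over $F$ of arbitrary degrees $m,n$. We prove an exact summation formula for the monoid of pairs $(X_1,X_2)\in B_1\times B_2$ with equal reduced norms. It holds for every Schwartz function, and its boundary terms vanish as soon as one local component is compactly supported in the unit group. As a consequence we obtain the invariant linear functional conjectured by Braverman and Kazhdan for the tensor product representation of $\GL_m\times\GL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with adele ring $\A$. The theory of Godement and Jacquet \cite{GJ} rests on Poisson summation over $n\times n$ matrices. In that formula the sum over $\GL_n(F)$ is accompanied by a sum over singular matrices, which disappears when one local component of the test function is compactly supported in $\GL_n$. Braverman and Kazhdan predicted that this picture persists for a reductive group $G$ and a representation $\rho$ of its dual group. There should be a Schwartz space on $G(\A)$, a Fourier transform $\FF$, and a $G(F)$-invariant linear functional $\Theta$ such that
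\begin{equation}\label{BK}
\begin{aligned}
\Theta(f)&=\Theta(\FF f)&&\text{for all }f,\\
\Theta(f)&=\textstyle\sum_{\gamma\in G(F)}f(\gamma)&&\text{if }f_v\in C_c^\infty(G(F_v))\text{ for some place }v
\end{aligned}
\end{equation}
(see the introduction and Conjecture 6.1(a) of \cite{BK}, arXiv numbering).

We prove this for the tensor product representation in every rank. Let $B_1,B_2$ be central simple $F$-algebras of degrees $m,n$ with reduced norm $\nu$. We assume that both are matrix algebras (the \textbf{split case}) or both are division algebras (the \textbf{division case}). The \textbf{Rankin-Selberg monoid} is
\[
M:=\{(X_1,X_2)\in B_1\times B_2:\nu(X_1)=\nu(X_2)\}.
\]
Let $G$ be its unit group, let $\tG:=B_1^\times\times B_2^\times$, and put $\omega(X_1,X_2):=\nu(X_1)$.

For $n=1$ the monoid is a vector space. For $m=n=2$ it is a quadric cone. Taking $B_1=B_2$ in this case, Getz \cite{G1} proved an asymptotic formula for sums over $M(F)$ with error term $O(X^{3/2+\varepsilon})$. For division algebras he deduced a functional equation for zeta integrals, under assumptions on the test function. He later found an exact formula for quadric cones in an even number of variables \cite{G2}; see also \cite{Hsu}. These arguments depend on the defining equation being quadratic. To our knowledge, no summation formula valid for all Schwartz functions over a number field was available for any other $m,n\geq2$.

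\subsection{Local spaces of functions}\label{ssec:local}
In this subsection $F$ is local and $\psi$ is a nontrivial character of $F$. An irreducible tempered representation of $G(F)$ occurs in a tempered representation $\pi=\pi'\otimes\pi''$ of $\tG(F)$, which is unique up to a character of $\tG(F)/G(F)$ \cite[Chapter 2]{HS}. The central value $\gamma(\pi)$ of the Rankin-Selberg $\gamma$-factor is unchanged by such a twist and has absolute value $1$. Hence the Plancherel theorem defines a unitary operator $\FF$ on $L^2(G(F))$ by
\begin{equation}\label{FT}
\pi((\FF f)^\vee)=\gamma(\pi)\pi(f),\qquad f^\vee(g):=f(g^{-1}).
\end{equation}
This is the definition used in \cite{Laf,DRS}. The operator $\FF$ exchanges left and right translations, and $\FF^2$ is translation by the central element $((-1)^n,(-1)^m)$.

Put $\|g\|:=\max(|g|,|g^{-1}|)$ for a submultiplicative norm on $B_1\times B_2$. We define $\Sc^+\subset L^2(G(F))$ as follows.
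\begin{itemize}
\item For archimedean $F$ it consists of the smooth $f$ such that $p\cdot Df\in L^2(G(F))$ for all real polynomials $p$ on $B_1\times B_2$ and all products $D$ of left and right invariant vector fields.
\item For nonarchimedean $F$ it consists of the $f$ that are bi-invariant under a compact open subgroup and supported in $\{\|g\|\leq C|\omega(g)|^{-C}\}$ for some $C>0$. The last condition holds if the support is relatively compact in $M(F)$.
\end{itemize}
The \textbf{Schwartz space} is
\[
\Sc(M(F)):=\{f\in\Sc^+:\FF f\in\Sc^+\},
\]
with its evident Fr\'echet topology if $F$ is archimedean. It contains every $\FF$-stable subspace of $\Sc^+$, so our results also apply to spaces such as those of Hsu and Yao \cite{HY}. We show in \S\ref{sec:prelim} that it contains $C_c^\infty(G(F))$. In the unramified situation it also contains the \textbf{basic function} $b$, the spherical function whose Satake transform is the central value of the Rankin-Selberg $L$-factor.

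\subsection{The summation formula}
Let $F$ be a number field again and fix a nontrivial character $\psi$ of $F\backslash\A$. Let $\Sc$ be the restricted tensor product of the $\Sc(M(F_v))$ with respect to the basic functions. For $k=1,2$ let $\Sc_k$ be the span of the pure tensors whose component lies in $C_c^\infty(G(F_v))$ for at least $k$ places $v$. A linear form on $\Sc$ is \textbf{continuous} if it is continuous in each archimedean component. It is \textbf{invariant} if it is invariant under $G(F)\times G(F)$. Put
\[
\Sigma(f):=\sum_{\gamma\in G(F)}f(\gamma).
\]

Let $(\Pi,d\pi)$ be the automorphic spectrum of $\tG$, modulo twists by $|\omega|^{it}$ and by automorphic characters trivial on $G(\A)$; see \S\ref{ssec:exp}. For $\pi\in\Pi$ put
\[
K_\pi(s,f):=\sum_\varphi E(1,\pi(f|\omega|^s)\varphi)\overline{E(1,\varphi)}.
\]
Here $\varphi$ runs over an orthonormal basis, and $E(\cdot,\varphi)$ is the Eisenstein series, or $\varphi$ itself if $\pi$ is discrete. This function of $s$ continues meromorphically with finitely many poles. Define
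\[
\mathcal P(f):=-\int_\Pi\Big(\sum_{\re s_0<0}+\frac12\sum_{\re s_0=0}\Big)\Res_{s=s_0}K_\pi(s,f)\,d\pi .
\]

\begin{thm}\label{thm:first}
The expressions $\Sigma$ and $\mathcal P$ converge absolutely and define continuous invariant linear forms on $\Sc$. For every $f\in\Sc$ one has
\[
\Sigma(f)+\mathcal P(f)=\Sigma(\FF f)+\mathcal P(\FF f).
\]
The form $\mathcal P$ vanishes on $\Sc_1$ in the division case, and on $\Sc_2$ in the split case.
\end{thm}

In the split case $\mathcal P$ need not vanish on $\Sc_1$. Already for $(m,n)=(2,1)$ the trivial representation contributes a double pole at $s=0$, and compact support at one place only lowers its order by one. In general, poles belonging to $f$ and poles belonging to $\FF f$ collide on the residual spectrum, so no contour in $s$ separates them. Our main theorem separates them by using the continuous spectrum.

\begin{thm}\label{thm:main}
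Assume that we are in the split case. For almost every $\pi\in\Pi$ there is a continuous invariant linear form $\BB(\pi,\cdot)$ on $\Sc$, vanishing on $\Sc_1$, such that for every $f\in\Sc$
\[
\sum_{\gamma\in G(F)}f(\gamma)-\sum_{\gamma\in G(F)}\FF f(\gamma)=\int_\Pi\big(\BB(\pi^\vee,\FF f)-\BB(\pi,f)\big)\,d\pi .
\]
The integral converges absolutely. Each $\BB(\pi,f)$ is a finite linear combination of iterated residues of the kernels $K$, given by the recursion of \S\ref{sec:boundary}.
\end{thm}

\begin{cor}\label{cor:BK}
For all $m,n$ and every number field $F$, in both the split and the division case, there is an invariant linear functional $\Theta$ on $\Sc$ satisfying \eqref{BK}.
\end{cor}

\begin{rem}
In the division case $\Theta=\Sigma+\mathcal P$ is continuous. In the split case we do not prove that the two terms under the integral in Theorem \ref{thm:main} are separately integrable. Accordingly we make no claim that $\Theta$ is continuous in that case. We also do not address part (b) of the conjecture, which concerns the support of $\Theta$. Finally, unlike the summation formula of \cite{G1}, ours takes Rankin-Selberg theory as an input.
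\end{rem}

Deriving summation formulae from functional equations and the spectral decomposition is a known method; see Lafforgue \cite{Laf}, Jiang and Luo \cite{JL}, and Getz, Gu and Hsu \cite{GGH}. The identity in Theorem \ref{thm:first} is obtained in this way. The new difficulty is the vanishing on $\Sc_1$. For the basic affine space, Braverman and Kazhdan \cite{BK2} use a Schwartz space spanned by Fourier transforms of compactly supported functions. For monoids that span is in general too small \cite{HY}.

\subsection{Zeta functions for Rankin-Selberg convolutions}
Let $\varphi$ be a smooth vector in a unitary cuspidal representation of $\tG(\A)$. In the division case this allows any unitary automorphic representation. Put
\[
Z(f,s,\varphi):=\int_{G(\A)}f(g)\varphi(g)|\omega(g)|^{s-1/2}dg.
\]

\begin{thm}\label{thm:zeta}
For every $f\in\Sc$ this integral converges for $\re s$ large, continues meromorphically with finitely many poles, and satisfies
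\[
Z(f,s,\varphi)=Z(\FF f,1-s,\varphi^\vee).
\]
If $f\in\Sc_1$ it is holomorphic for $\re s\leq\frac12$.
\end{thm}

This is the analogue of \cite[Theorem 1.2]{G1} in every rank. The last assertion agrees with the suggestion made there that the missing pole at $s=0$ may be due to compact support.

\subsection{Outline of the paper}
Section \ref{sec:prelim} treats the local Schwartz spaces. In \S\ref{sec:int} we show that, along the polar locus of the global $L$-function, local zeta integrals cancel the poles of certain intertwining operators. Theorems \ref{thm:first} and \ref{thm:zeta} are proved in \S\ref{sec:spec}. In \S\ref{sec:res} we use \S\ref{sec:int} to express the residues of a residual kernel in terms of those of kernels with more continuous parameters. Theorem \ref{thm:main} then follows by induction in \S\ref{sec:boundary}.

\section{Notation}\label{sec:not}

If $\pi$ is a representation of $\tG$ and $f$ is a function on $G$, then $\pi(f):=\int_Gf(g)\pi(g)dg$ and $\pi_s:=\pi\otimes|\omega|^s$. For representations of general linear groups and their inner forms we write $\alpha_u:=\alpha\otimes|\nu|^u$, and $\times$ denotes normalized parabolic induction. We fix a maximal compact subgroup $\mathbf K$ of $\tG$ in good position. A \textbf{general} point of an affine space is one outside a suitable countable union of proper affine subspaces.

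Over a local field, a \textbf{standard} representation is a product $\alpha=\delta_1\times\dots\times\delta_r$ of essentially square integrable representations, in any order. A function of $\alpha$ is \textbf{entire} if it is entire in the twists $(u_1,\dots,u_r)$ of the $\delta_i$, in the compact picture. A standard representation of $\tG(F)$ is a tensor product of two such.

We write $L(s,\alpha,\beta)$, $\varepsilon(s,\alpha,\beta)$ and $\gamma(s,\alpha,\beta)$ for the Rankin-Selberg factors \cite{JPSS,J}. For standard representations they are the products over pairs of factors, and on inner forms they are defined through the Jacquet-Langlands correspondence. For $\pi=\alpha\otimes\beta$ their values at $\frac12$ are denoted by $L(\pi)$, $\varepsilon(\pi)$ and $\gamma(\pi)=\varepsilon(\pi)L(\pi^\vee)/L(\pi)$. Recall the following facts. The $\gamma$-factor is multiplicative. For tempered $\alpha,\beta$ the factor $L(s,\alpha,\beta)$ is holomorphic for $\re s>0$. The factor $L(s,\alpha,\alpha^\vee)$ always has a pole at $s=0$.

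Globally, cuspidal representations $\sigma,\tau$ of general linear groups are normalized to be trivial on the central $\RR_{>0}$. The completed function $\Lambda(s,\sigma,\tau)$ is entire unless $\tau\cong\sigma^\vee$, in which case its only poles are simple poles at $0$ and $1$. It satisfies the usual functional equation, has no zeros outside $0<\re s<1$, and is bounded in vertical strips away from its poles \cite[Appendice]{MW1}, \cite{Sh}. Each $\sigma_v$ is an irreducible standard representation with exponents in $(-\frac12,\frac12)$.

\section{Preliminaries}\label{sec:prelim}

In this section $F$ is local. For every $f\in\Sc^+$ there is a $\kappa>0$ such that
\begin{equation}\label{cone}
\|g\|^{\kappa c}|\omega(g)|^cf(g)\in L^2(G(F))\qquad\text{for all }c\geq0 .
\end{equation}
For archimedean $F$ this holds, with $\kappa$ independent of $f$, because $\omega(g)g^{-1}$ is a polynomial in $g$.

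\begin{prop}\label{prop:entire}
Let $f\in\Sc(M(F))$. For standard $\pi$ the operator $\pi(f)$ continues meromorphically, the quotient
\[
h(\pi,f):=\pi(f)/L(\pi)
\]
is entire, and \eqref{FT} holds. If $F$ is archimedean, then $h(\pi,f)$ is entire with values in the smooth vectors of $\pi\mathbin{\widehat\otimes}\pi^\vee$, of finite order in vertical tubes, and continuous in $f$.
\end{prop}

\begin{proof}
We adapt the usual proof of Bochner's tube theorem. Write the family as $\pi_\lambda$, $\lambda\in\CC^N$, with $\pi_0$ tempered. Let $e\in\RR^N$ be the direction of twisting by $|\omega|$. Fix $\mathbf K$-finite vectors $v,v^\vee$ and put
\[
Z_+(\lambda):=\langle\pi_\lambda(f)v,v^\vee\rangle,\qquad Z_-(\lambda):=\langle\pi_\lambda((\FF f)^\vee)v,v^\vee\rangle .
\]
The matrix coefficient is $O(\Xi(g)\|g\|^{c|\re\lambda|})$ for some $c$, where $\Xi$ is the Harish-Chandra function. Moreover $\Xi(g)\|g\|^{-\epsilon}$ is square integrable for all $\epsilon>0$. By \eqref{cone} there is therefore an open convex cone $C\ni e$ such that $Z_\pm$ converges for $\re\lambda\in\pm C$. It is bounded when $\re\lambda$ stays in a compact subset. Put
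\[
h_+:=Z_+/L(\pi_\lambda),\qquad h_-:=Z_-/(\varepsilon(\pi_\lambda)L(\pi_\lambda^\vee)).
\]

Suppose that $F$ is archimedean. By Stirling's formula $h_\pm$ grows at most exponentially in $\mathrm{Im}\,\lambda$. So for $X\in\RR^N$ the integral
\[
U_\pm(X):=\int_{\re\lambda=\xi}e^{\lambda\cdot\lambda+\lambda\cdot X}h_\pm(\lambda)\,d\lambda
\]
converges and is independent of $\xi\in\pm C$.

As $\epsilon\to0^+$ we have $|\omega|^\epsilon f\to f$ and $|\omega|^\epsilon\FF f\to\FF f$ in $L^2$. The Plancherel density is positive almost everywhere and constant in the direction $ie$. Thus, along a sequence $\epsilon\to0$, the functions $Z_\pm(\lambda\pm\epsilon e)$ converge in $L^2$ on almost every line in $i\RR^N$ of direction $ie$. By \eqref{FT} the corresponding limits of $h_+$ and $h_-$ agree. Shifting the contour on each line and applying Fubini's theorem gives $U_+=U_-$.

This function is $O(e^{\xi\cdot X})$ for every $\xi\in C\cup-C$. By convexity the same holds for every $\xi\in\RR^N$. Laplace inversion shows that $h_\pm$ are restrictions of one entire function $h$, and that $e^{\lambda\cdot\lambda}h(\lambda)$ is bounded in vertical tubes. For nonarchimedean $F$ the same argument applies, integrating over a period and omitting the Gaussian.

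Finally let $F$ be archimedean and $\re\lambda$ bounded. For $c$ large, the integrals $\pi_{\lambda+ce}(f)$ and $\pi_{\lambda-ce}((\FF f)^\vee)$ converge in operator norm. The three lines theorem then bounds the operator norm of $e^{\lambda\cdot\lambda}h(\pi_\lambda,f)$ by a continuous seminorm of $f$. Applying this to the derivatives of $f$ proves the last assertion.
\end{proof}

\begin{prop}\label{prop:contains}
One has $C_c^\infty(G(F))\subset\Sc(M(F))$. If $F$ is nonarchimedean, the $B_i$ are split and $\psi$ is unramified, then $b\in\Sc(M(F))$ and $\FF b=b$.
\end{prop}

\begin{proof}
By the Cauchy identity $b$ is supported in $M(\OO_F)$ and equals $1$ on $G(\OO_F)$. By the Plancherel formula $\|b\|_2\leq(1-2^{-1/2})^{-mn}$. The equality $\FF b=b$ follows from \eqref{FT}.

Let $\Gamma$ be the unitary operator on $L^2(\tG(F))$ with multiplier $\pi\mapsto\gamma(\pi^\vee)$. It commutes with multiplication by the unitary characters of $\tG(F)/G(F)$, so it acts separately on the cosets of $G(F)$. Thus if $\phi\in C_c^\infty(\tG(F))$ extends $f^\vee$, then $\Gamma\phi$ has compact support modulo $G(F)$ and restricts to $\FF f$. It therefore suffices to verify the conditions defining $\Sc^+$ for $\Gamma\phi$ on $\tG(F)$.

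Let $F$ be nonarchimedean with residue cardinality $q_F$. By multiplicativity, on the finitely many Bernstein components met by $\phi$ we have $\gamma(\pi^\vee)=z_0/(1-z_1)$ with $z_0,z_1$ in the Bernstein center. Here $z_1(\pi_s)$ involves only positive powers of $q_F^{-s}$. For tempered $\pi$ the function $\gamma((\pi_s)^\vee)$ is holomorphic for $\re s\geq0$, so its Fourier series is its Laurent series at $q_F^{-s}=0$. Hence $\Gamma\phi=\sum_{k\geq0}z_1^kz_0\phi$. At the level of $\phi$, the element $z_1$ acts by convolution with a compactly supported function on $\{|\omega|\leq q_F^{-1}\}$. So the $k$th term is supported where $\|g\|\leq C^{k+1}$ and $|\omega(g)|\leq Cq_F^{-k}$, as required.

Let $F$ be archimedean. The space $\Gamma C_c^\infty(\tG(F))$ lies in $L^2$ and is stable under invariant vector fields. By symmetry it suffices to show that it is stable under multiplication by real linear forms on $B_1$.

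Let $\mathbf g$ be the inclusion of $B_1^\times$ in $A:=B_1\otimes_\RR\CC$. Multiplication by $\mathbf g$ respects convolution. For a quasi-character $\eta$ of $F^\times$ put
\[
J_\eta(g):=\psi(\mathrm{tr}\,g)\eta(\nu(g))|\nu(g)|^{m/2}.
\]
The derivative of $\psi(\mathrm{tr}\,g)$ along $X\in\mathrm{Lie}\,B_1^\times$ is $d\psi(\mathrm{tr}\,gX)\psi(\mathrm{tr}\,g)$. Summing over dual bases gives
\[
\mathbf gJ_\eta=J_\eta*(\Omega+c_\eta).
\]
Here $\Omega\in A\otimes\mathrm{Lie}\,B_1^\times$ is invariant under simultaneous conjugation, so it commutes with convolution by any $\mathbf g\phi$. The element $c_\eta$ is central in $A$ and affine in the differential of $\eta$.

Fix a tempered $\pi''$ and embed its transfer in a principal series $\eta_1\times\dots\times\eta_n$. Let $\Gamma_{\pi''}$ be the operator on $L^2(B_1^\times)$ with multiplier $\pi'\mapsto\gamma((\pi'\otimes\pi'')^\vee)$. Up to a constant, for $\phi_j\in C_c^\infty(B_1^\times)$ we have
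\[
\Gamma_{\pi''}(\phi_1*\dots*\phi_n)=(J_{\eta_1}*\phi_1)*\dots*(J_{\eta_n}*\phi_n).
\]
Indeed, each factor on the right is a Schwartz function on $B_1$ times a quasi-character. By the local functional equation of \cite{GJ}, for $\re s$ large the right side acts on $\pi'_s$ by the multiplier times $\pi'_s(\phi_1*\dots*\phi_n)$. For tempered $\pi'$ this is holomorphic and rapidly decreasing in strips in $\re s\geq0$. Mellin inversion along the center and a contour shift give the identity.

By the Dixmier-Malliavin theorem such convolutions span $C_c^\infty(B_1^\times)$. Hence on that space
\[
\mathbf g\,\Gamma_{\pi''}\phi=\Gamma_{\pi''}\Big(\prod_j(\Omega+c_{\eta_j})*(\mathbf g\phi)\Big).
\]
The product is a polynomial in the infinitesimal character of $\pi''$. By the Plancherel theorem for $B_2^\times$, there is an $A$-valued invariant differential operator $P$ with $\mathbf g\,\Gamma\phi=\Gamma(P(\mathbf g\phi))$ for all $\phi\in C_c^\infty(\tG(F))$. This completes the proof.
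\end{proof}

\section{Intertwining operators}\label{sec:int}

In this section $F$ is local and the $B_i$ are split. Let $\mathcal M(\alpha,\beta):\alpha\times\beta\to\beta\times\alpha$ be the usual intertwining operator. For standard $\alpha,\beta$ define $N(\alpha,\beta)$ by
\begin{equation}\label{normal}
\mathcal M(\alpha,\beta)=\frac{L(0,\alpha,\beta^\vee)}{\varepsilon(0,\alpha,\beta^\vee)L(1,\alpha,\beta^\vee)}N(\alpha,\beta).
\end{equation}
These normalized operators satisfy the cocycle relation. For essentially square integrable $\alpha,\beta$, the operator $N(\alpha,\beta)$ is holomorphic when the exponent of $\alpha$ is at least that of $\beta$ \cite[\S I]{MW1}.

\subsection{Two factors}
Let $\alpha$ and $\delta$ be essentially square integrable.

\begin{lem}\label{lem:N}
The operator $N(\alpha_u,\delta)$ and the function $L(1+u,\alpha,\delta^\vee)$ have poles of the same order at $u=0$. If this order is positive, the image of the leading Laurent coefficient is the unique generic irreducible subquotient of $\alpha\times\delta$.
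\end{lem}

\begin{proof}
If the exponent of $\alpha$ is at least that of $\delta$, both are regular. Otherwise the Jacquet functional is nonzero on every nonzero subrepresentation of $\delta\times\alpha$ \cite{JS}, \cite[\S2]{J}. In particular it is nonzero on the image of the leading coefficient. By Shahidi's formula for the local coefficient \cite{Sh}, its composite with $N(\alpha_u,\delta)$ is, up to a unit, the Jacquet functional of $\alpha_u\times\delta$ times
\[
L(1+u,\alpha,\delta^\vee)/L(1-u,\delta,\alpha^\vee).
\]
The denominator is finite at $0$, and Jacquet functionals are entire and nowhere zero. This gives the order. By duality every nonzero quotient of $\alpha\times\delta$ is generic as well. Since there is only one generic constituent, the image is irreducible.
\end{proof}

Call $\alpha$ \textbf{cuspidal} if it is supercuspidal, or if $F$ is archimedean and $\alpha$ is a character of $F^\times$. Every $\alpha$ embeds in a product $\alpha^c$ of cuspidal representations.

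We recall the explicit $L$-factors. For nonarchimedean $F$ let $[p,q]$ be the essentially square integrable representation with support $\rho_p,\rho_{p+1},\dots,\rho_q$, for a fixed supercuspidal $\rho$. By \cite[Theorem 8.2]{JPSS}, poles at integers are simple and occur only for segments on the same cuspidal line. Moreover $L(s,[p,q],[p',q']^\vee)$ has a pole
\begin{equation}\label{seg}
\text{at }0\iff p\leq p'\leq q\leq q',\qquad\text{at }1\iff p<p'\leq q+1\leq q'.
\end{equation}

For $F=\CC$ one has $L(s,z^p\bar z^q)=\Gamma_\CC(s+\max(p,q))$. For $F=\RR$ let $\langle p\rangle$ denote either character $|\cdot|^p\mathrm{sgn}^\epsilon$. If $p-q\in\ZZ_{>0}$, the essentially discrete series $D(p,q)$ embeds in $\langle p\rangle\times\langle q\rangle$ whenever the ratio of the two characters is $x^{p-q}\mathrm{sgn}(x)$. One has $D(p,q)^\vee=D(-q,-p)$ and
\begin{equation}\label{real}
\begin{aligned}
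L(s,D(p,q),\langle r\rangle)&=\Gamma_\CC(s+p+r),\\
L(s,D(p,q),D(p',q'))&=\Gamma_\CC(s+p+p')\Gamma_\CC(s+\max(p+q',q+p')).
\end{aligned}
\end{equation}
Here and below, maxima are taken between numbers differing by an integer.

\begin{lem}\label{lem:L}
Assume that $L(s,\alpha,\delta^\vee)$ has a pole at $s=1$.
\begin{enumerate}
\item If $\alpha$ is cuspidal, the pole is simple. Moreover the generic constituent of $\alpha\times\delta$ is a subquotient of a standard $\beta$ with $L(1,\beta,\delta^\vee)$ finite.
\item The order of the pole of $L(s,\alpha^c,\delta^\vee)$ at $s=0$ is at most that of $L(s,\alpha,\delta^\vee)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) the possibilities are as follows. Each inequality means that the difference is a positive integer.
\[
\begin{array}{c|c|c|c}
F&\delta&\alpha&\beta\\ \hline
\text{nonarchimedean}&[p,q]&[p-1,p-1]&[p-1,q]\\
\CC&z^p\bar z^q&z^{p'}\bar z^{q'},\ p'<p,\ q'<q&z^p\bar z^{q'}\times z^{p'}\bar z^q\\
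\RR&\langle p\rangle&\langle r\rangle,\ r<p&D(p,r)\\
\RR&D(p,q)&\langle r\rangle,\ r<q&D(p,r)\times\langle q\rangle
\end{array}
\]
In the third row the pole forces $\delta/\alpha=x^{p-r}\mathrm{sgn}(x)$. In the first three rows $\beta$ is the familiar generic constituent. In the last row, embed $\delta$ in $\langle p\rangle\times\langle q\rangle$, choosing the sign so that $D(p,r)\subset\langle p\rangle\times\alpha$. Then $\beta$ and $\alpha\times\delta$ both contain the generic constituent of $\langle p\rangle\times\langle q\rangle\times\alpha$. In each row the formulae above show that the pole is simple and that $L(1,\beta,\delta^\vee)$ is finite.

For (2) we may assume that $\alpha$ is not cuspidal. Let $\alpha=[p,q]$ and $\delta=[p',q']$ with $p<p'\leq q+1\leq q'$. By \eqref{seg} both functions have a simple pole at $0$ if $p'\leq q$, and neither has a pole otherwise.

Now let $\alpha=D(p,q)$. The function $L(s,\alpha,\delta^\vee)$ is a product of factors $\Gamma_\CC$, and a factor with a pole at $1$ has a pole at $0$. If $\delta$ is a character, the two factors $\Gamma_\RR$ of $L(s,\alpha^c,\delta^\vee)$ have disjoint poles, and we are done. If $\delta=D(p',q')$, the two functions are
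\[
\Gamma_\CC(s+p-q')\Gamma_\CC(s+q-q'),\qquad\Gamma_\CC(s+p-q')\Gamma_\CC(s+\max(p-p',q-q')).
\]
Since $p-q'>\max(p-p',q-q')$, the hypothesis forces the last factor to have a pole at $1$, hence at $0$.
\end{proof}

\subsection{Cancellation of poles}
Fix $f\in\Sc(M(F))$. We compress $\pi(f)$ to a fixed finite set of $\mathbf K$-types. This is compatible with all intertwining maps, and it makes all the spaces below finite dimensional.

\begin{prop}\label{prop:key}
Let $\sigma$ be a standard representation whose exponents differ by less than $1$, and let $k\geq1$. For standard (possibly empty) $\alpha,\tau',\tau''$ of suitable degrees put
\[
\pi=(\alpha\times\sigma_{k-1}\times\dots\times\sigma_1\times\sigma_0)\otimes\tau,\qquad\tau=\tau'\times(\sigma^\vee)_{1/2}\times\tau'',
\]
where the subscripts denote twists. Let $N$ be the normalized operator
\[
\alpha\times\sigma_{k-1}\times\dots\times\sigma_0\longrightarrow\sigma_0\times\dots\times\sigma_{k-1}\times\alpha .
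\]
Then $N\circ h(\pi,f)$ is entire in $\alpha,\tau',\tau''$ and the overall twist of $\sigma$.
\end{prop}

We will move one factor at a time, so we need a formulation that can be iterated. Let $\mathcal U,\mathcal V$ be functors of the form $\alpha\mapsto(\rho'\times\alpha\times\rho'')\otimes\tau$, with $\rho',\rho'',\tau$ fixed. Suppose that for each subquotient $\alpha$ of a standard representation we are given linear maps
\[
T(\alpha_u):\mathcal U(\alpha_u)\to\mathcal V(\alpha_u),
\]
meromorphic in $u$ and functorial in $\alpha$. They need not be equivariant. For a standard $\eta$ we say that $T$ is \textbf{of type $\eta$} if $T(\alpha)/L(1,\alpha,\eta^\vee)$ extends to an entire function $h(\alpha)$ of standard $\alpha$. By Proposition \ref{prop:entire}, the family $T(\alpha)=(\alpha\otimes\tau)(f)$ is of type $(\tau^\vee)_{1/2}$.

\begin{lem}\label{lem:step}
Let $T$ be of type $\eta$. Let $\delta$ be a factor of $\eta$ whose twist is general relative to those of the other factors. Let $\eta'$ be obtained from $\eta$ by replacing $\delta$ with $\delta\otimes|\nu|$. Then $N(\alpha,\delta)h(\alpha\times\delta)$ is entire in $\alpha$, and $T'(\alpha):=\mathcal M(\alpha,\delta)T(\alpha\times\delta)$ is of type $\eta'$.
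\end{lem}

\begin{proof}
Since $L(1,\delta,\eta^\vee)$ is finite, $T'$ is defined and functorial. By \eqref{normal},
\[
\frac{T'(\alpha)}{L(1,\alpha,\eta'^\vee)}=\frac{L(1,\delta,\eta^\vee)}{\varepsilon(0,\alpha,\delta^\vee)}N(\alpha,\delta)h(\alpha\times\delta),
\]
so the two assertions are equivalent. By Lemma \ref{lem:N} the only possible poles are hyperplanes on which $L(1,\alpha',\delta^\vee)=\infty$ for one factor $\alpha'$ of $\alpha$. We work at a general point of such a hyperplane. There the factors of $\alpha$ can be permuted by holomorphic isomorphisms, so we may write $\alpha=\alpha''\times\alpha'$.

Suppose first that all factors of $\alpha$ are cuspidal. By Lemmas \ref{lem:N} and \ref{lem:L}(1), the pole of $N(\alpha,\delta)$ is simple. Its residue factors through the quotient $\alpha''\times\beta^0$ of $\alpha\times\delta$, where $\beta^0$ is the generic constituent of $\alpha'\times\delta$. The map induced by $h(\alpha\times\delta)$ on this quotient is
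\[
\lim_{u\to0}\frac{T(\alpha''\times\beta^0_u)}{L(1,\alpha''\times\alpha'_u\times\delta_u,\eta^\vee)}.
\]
The denominator has a pole. By functoriality the numerator is induced by $T(\alpha''\times\beta_u)$, with $\beta$ as in Lemma \ref{lem:L}(1). This is regular at $u=0$, because $L(1,\alpha''\times\beta,\eta^\vee)$ is finite. So the limit is zero and there is no pole.

In general, embed $\alpha$ in a product of cuspidal representations. By the first case and functoriality, the order of the pole of $T'(\alpha)$ along our hyperplane is at most that of $L(0,(\alpha')^c,\delta^\vee)$; the remaining $L$-factors are finite at a general point. By Lemma \ref{lem:L}(2) this is at most the order of $L(0,\alpha',\delta^\vee)$, which is a factor of $L(1,\alpha,\eta'^\vee)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let the twists of the factors of $\sigma$ vary slightly. The operators $N(\sigma_i,\sigma_j)$ with $i>j$ remain holomorphic, by the assumption on the exponents. So every polar hyperplane of $N\circ h(\pi,f)$ involves a twist of $\alpha$. It therefore suffices to prove holomorphy in $\alpha$ when the twists of the factors of $\sigma,\tau',\tau''$ are general.

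The factors of $\sigma_0$ are factors of $\eta=(\tau^\vee)_{1/2}$. Apply Lemma \ref{lem:step} to each of them, from right to left. This moves them to the far left and replaces $\sigma_0$ by $\sigma_1$ in $\eta$. Repeat with $\sigma_1,\dots,\sigma_{k-1}$. The resulting entire function is $N\circ h(\pi,f)$, up to nowhere vanishing entire scalars and the isomorphisms that reverse the factors of each $\sigma_i$.
\end{proof}

\section{Spectral expansion}\label{sec:spec}

From now on $F$ is a number field.

\subsection{The split case}\label{ssec:split}
A \textbf{datum} $\dd$ consists of two lists $\sigma_1,\dots,\sigma_r$ and $\tau_1,\dots,\tau_{r'}$ of cuspidal representations, of total degrees $m$ and $n$, each divided into \textbf{blocks} of consecutive equal members. For $\lambda=(x,y)\in\CC^r\times\CC^{r'}$ put
\begin{gather*}
I_\lambda:=(\sigma_{1,x_1}\times\dots\times\sigma_{r,x_r})\otimes(\tau_{1,y_1}\times\dots\times\tau_{r',y_{r'}}),\\
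\Lambda(\lambda):=\prod_{i,j}\Lambda(\tfrac12+x_i+y_j,\sigma_i,\tau_j).
\end{gather*}
By Proposition \ref{prop:entire} and the global functional equation, for $f\in\Sc$ we have
\begin{equation}\label{Ih}
I_\lambda(f)=\Lambda(\lambda)h(\lambda,f)=I_\lambda((\FF f)^\vee)
\end{equation}
with $h(\lambda,f)$ entire. The poles of $\Lambda(\lambda)$ are simple and lie on the hyperplanes
\[
H_{ij}^\pm:\quad x_i+y_j=\pm\tfrac12\qquad(\tau_j\cong\sigma_i^\vee).
\]
Every local factor of $\Lambda(\lambda)$ has a pole along $H_{ij}^-$. Therefore
\begin{equation}\label{vanish}
h(\lambda,f)\text{ vanishes to order at least }k\text{ along every }H^-_{ij}\text{ if }f\in\Sc_k.
\end{equation}

Let $\af_\dd$ be the affine subspace on which the coordinates decrease in steps of $1$ along each block. For $\lambda\in\af_\dd$ the representation $I_\lambda$ has a quotient $\pi_\lambda$ induced from the Speh representations of the blocks. By \cite{MW1} these are exactly the representations induced from the discrete spectra of Levi subgroups. Their Eisenstein series are the iterated residues of those of $I_\lambda$ along $\af_\dd$.

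Eisenstein series on smooth vectors are meromorphic families of continuous maps to functions of moderate growth \cite{Lap,W}. Their poles lie on root hyperplanes and avoid the unitary axis. Applying them to both factors of $\pi_\lambda(f)\in\pi_\lambda\mathbin{\widehat\otimes}\pi_\lambda^\vee$ gives a kernel on $\tG(\A)\times\tG(\A)$. Let $K_\dd(\lambda,f)$ be its value at $(1,1)$. This is a meromorphic function on $\af_\dd$, and it is continuous and invariant in $f$. Writing $\lambda+s$ for the result of adding $s$ to every $x_i$, we have $K_{\pi_\lambda}(s,f)=K_\dd(\lambda+s,f)$.

Let $\dd^\vee$ be the datum of contragredients. Let $\lambda^\vee$ be obtained from $\lambda$ by changing the sign of the mean of each block. Transposing \eqref{Ih} gives
\begin{equation}\label{FE}
K_{\dd^\vee}(\lambda^\vee,\FF f)=K_\dd(\lambda,f).
\end{equation}

Apart from root hyperplanes, the poles of $K_\dd$ lie on the hyperplanes $H=H_{ij}^\pm\cap\af_\dd$. We call these \textbf{$L$-hyperplanes}. Each has the form $\bar x+\bar y=t$, where $\bar x,\bar y$ are the means of one block from each list and $t=t(H)\in\frac12\ZZ$. Let these blocks be $x_1,\dots,x_a$ and $y_1,\dots,y_b$. On $H$ one has
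\[
x_i+y_j=t+\tfrac{a+b}2+1-i-j .
\]
Let $n^\pm$ be the number of pairs $(i,j)$ with $H\subset H_{ij}^\pm$. The number of pairs with a given sum $i+j$ is symmetric and unimodal about $\frac{a+b}2+1$. Also $x_a+y_j\leq t$ if $a\geq b$. Hence
\begin{equation}\label{count}
t\leq0\ \Longrightarrow\ n^+\leq n^-;\qquad t\leq0,\ a\geq b\ \Longrightarrow\ H\not\subset H^+_{aj}\text{ for all }j.
\end{equation}

\begin{lem}\label{lem:two}
If $f\in\Sc_2$ and $t(H)\leq0$, then $K_\dd(\lambda,f)$ has no pole along $H$.
\end{lem}

\begin{proof}
By \eqref{vanish} its order of vanishing is at least $2n^--(n^++n^-)\geq0$.
\end{proof}

\subsection{The division case}
Let $\pi'$ be an automorphic representation of $B_1^\times$, trivial on $\RR_{>0}$. By \cite{Ba,BR} it corresponds to the Speh quotient of
\[
\sigma^{(a)}:=\sigma_{x_1}\times\dots\times\sigma_{x_a},\qquad x_i=\tfrac{a+1}2-i,
\]
for a cuspidal $\sigma$ of degree $d=m/a$. Let $d_v$ be the index of $B_{1,v}$. Up to sign, $\pi'_v$ is the image of the local Speh representation under a homomorphism of Grothendieck groups. This homomorphism transfers a standard representation factor by factor if all its factors have degree divisible by $d_v$, and kills it otherwise.

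\begin{lem}\label{lem:JL}
The representation $\pi'_v$ is a subquotient of a standard $\alpha_v$, equal to $\sigma_v^{(a)}$ if $d_v=1$, with the following properties. For all standard $\eta$ one has $\gamma(s,\alpha_v,\eta)=\gamma(s,\sigma_v^{(a)},\eta)$, and
\[
Q_v(s,\eta):=L(s,\alpha_v,\eta)/L(s,\sigma_v^{(a)},\eta)
\]
is entire. If $d_v\nmid id$, then $Q_v(1-x_i,\sigma_v^\vee)=0$.
\end{lem}

\begin{proof}
The local Speh representation is the product of those attached to the factors $\delta$ of $\sigma_v$. Let $v$ be finite and write $\delta_{x_l}=[p_l,q_l]$. By Tadi\'c's formula \cite{T}, the Speh representation of $\delta$ equals
\[
\sum_w\mathrm{sgn}(w)\,[p_{w(1)},q_1]\times\dots\times[p_{w(a)},q_a].
\]
The sum is over permutations with $p_{w(l)}\leq q_l+1$ for all $l$, and empty segments are omitted. So we can choose permutations $w_\delta$ such that all the resulting segments have degree divisible by $d_v$ and $\pi'_v$ occurs in the transfer $\alpha_v$ of their product. The cuspidal support is unchanged, and hence so is the $\gamma$-factor.

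By \eqref{seg}, the order of the pole at $s=1$ contributed by $\delta$ to $L(s,\alpha_v,[p,q]^\vee)$ is
\[
\#\{l:p_{w_\delta(l)}<p,\ q_l<q\}-\#\{l:q_l+1<p\}.
\]
The first term is $\#(w_\delta^{-1}U\cap V)$ for two final intervals $U,V$ of $\{1,\dots,a\}$. It is largest when $w_\delta=1$. So every pair of factors contributes an entire function to $Q_v$.

For $[p,q]=[p_i,q_i]$ we have $U=V=\{i+1,\dots,a\}$, and the order drops unless $w_\delta$ preserves this set. If every $w_\delta$ preserves it, then the segments with $l\leq i$ have total degree $id$, so $d_v\mid id$. This proves the lemma for finite $v$.

Let $v$ be real with $d_v=2$. We use the description of the transfer in \cite{BR}. If $\delta$ has degree $2$, its Speh representation transfers to the Langlands quotient of the transfer of $\delta^{(a)}$. If $\delta$ is a character, then $a$ is even and $\delta\circ\det$ transfers to $\delta\circ\nu$. The latter is a quotient of the transfer of $D_1\times D_3\times\dots\times D_{a-1}$, where $D_l$ is the essentially discrete series in $\delta_{x_l}\times\delta_{x_{l+1}}$. Define $\alpha_v$ accordingly. The first two assertions follow from multiplicativity and \eqref{real}. If $id$ is odd, then $i$ is odd and some $\delta$ is a character. At $s=1$ the function $L(s,D_i,(\delta_{x_i})^\vee)$ is finite, while $L(s,\delta_{x_{i+1}},(\delta_{x_i})^\vee)$ has a pole. This gives the required zero.
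\end{proof}

Let $\pi=\pi'\otimes\pi''$, with $\pi''$ corresponding to $\tau^{(b)}$, and let $\lambda=(x,y)$ be the two lists of exponents. Apply Proposition \ref{prop:entire} together with Lemma \ref{lem:JL} for both factors. For a pure tensor $f$ we obtain
\begin{equation}\label{Ih2}
\pi_s(f)=\Lambda(\lambda+s)\bigotimes_vh_v(s)=\pi_s((\FF f)^\vee).
\end{equation}
Here $h_v(s):=\pi_{v,s}(f_v)/L(\frac12+s,\sigma_v^{(a)},\tau_v^{(b)})$ is an entire multiple of $\prod_jQ_v(\frac12+s+y_j,\tau_v)$.

\begin{prop}\label{prop:div}
If $f\in\Sc_1$, then $\pi_s(f)$ is holomorphic for $\re s\leq0$.
\end{prop}

\begin{proof}
We may assume that $\tau=\sigma^\vee$, that $a\geq b$, and that $f$ is a pure tensor with $f_{v_0}$ compactly supported. Let $t\leq0$ be a pole of $\Lambda(\lambda+s)$. In the notation of \S\ref{ssec:split} its order is $n^++n^-$, and $h_{v_0}$ vanishes there to order at least $n^-$.

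Consider one of the $n^+$ pairs with $t+x_i+y_j=\frac12$. By \eqref{count} we have $0<id<m$. The class of $B_1$ has order $m$ in the Brauer group, so $id$ times this class is nonzero. By reciprocity it is nonzero at two places at least. Thus $d_v\nmid id$ for some $v\neq v_0$, and $Q_v(\frac12+s+y_j,\tau_v)$ vanishes at $t$. Distinct pairs have distinct $j$. So the places $v\neq v_0$ contribute a zero of order at least $n^+$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:first} and \ref{thm:zeta}}\label{ssec:exp}
First let $f\in C_c^\infty(G(\A))$. Extend it to $\tilde f\in C_c^\infty(\tG(\A))$ whose support meets $\tG(F)G(\A)$ only inside $G(\A)$. The spectral decomposition for $\tG$ writes $\Sigma(f)=\sum_{\gamma\in\tG(F)}\tilde f(\gamma)$ as an integral of the values $K_\pi(0,\tilde f)$. By \cite[\S4]{Ar}, the expansion of the kernel at $(g,g')$ converges absolutely. It is bounded by a seminorm of finite order in $\tilde f$ times a fixed power of $\|g\|\|g'\|$.

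The unitary characters $\chi$ of $\tG(\A)/\tG(F)G(\A)$ act on the spectrum, preserving the measure and with finite stabilizers. Fourier inversion gives $\int K_{\pi\otimes\chi}(0,\tilde f)d\chi=K_\pi(0,f)$. Separating also the twists by $|\omega|^{it}$, we obtain
\begin{equation}\label{spec}
\Sigma(f)=\int_\Pi\frac1{2\pi i}\int_{\re s=c}K_\pi(s,f)\,ds\,d\pi
\end{equation}
with $c=0$. In the division case $\Pi$ is countable. In the split case it is the disjoint union, over a countable set of data, of the spaces of unitary $\lambda\in\af_\dd$ for which $\pi_\lambda$ is trivial on the central $\RR_{>0}^2$. Each of these carries a multiple of Lebesgue measure. Averaging \eqref{spec} with the same formula for $f^\vee$, we may assume that $(\Pi,d\pi)$ is invariant under $\pi\mapsto\pi^\vee$.

By a partition of unity, \eqref{spec} extends continuously, with absolute convergence, to smooth functions of fixed level whose derivatives are integrable against a sufficiently large power of $\|g\|$. For $f\in\Sc$ and $c$ large, $f|\omega|^c$ is such a function. At each place this follows from \eqref{cone}. The product over the places converges because the norms $\|b_v\|_2$ are bounded and $M(\OO_v)\cap\{|\omega|=q_v^{-k}\}$ has volume $q_v^{O(k)}$. Thus \eqref{spec} holds for $f\in\Sc$ and $c$ large. Applying the same argument to $(\FF f)^\vee|\omega|^{-c}$, and using \eqref{Ih} or \eqref{Ih2}, shows that the integral over $\re s=-c$ equals $\Sigma(\FF f)$.

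\begin{proof}[Proof of Theorem \ref{thm:first}]
For fixed $\pi\in\Pi$ the poles of $K_\pi(s,f)$ are among those of $\Lambda(\lambda+s)$. List the latter with multiplicity as $s_k$. There are at most $2mn$ of them, their real parts lie in $\frac12\ZZ$, and $|\re s_k|\leq m+n$. Take $c>m+n$ large and put
\[
q(s):=\prod_k\frac{s-s_k}{s-s_k-3c}.
\]
Uniformly in $\pi$, the function $|q|$ is bounded above on $|\re s|\leq c$ and bounded below on $\re s=\pm\frac14$. The product $q(s)K_\pi(s,f)$ is holomorphic and of finite order in this strip, and rapidly decreasing on its edges. By the Phragm\'en-Lindel\"of principle it is rapidly decreasing throughout. Its $L^1$ norm on an interior line is then at most the larger of its $L^1$ norms on the edges.

Hence the double integral in \eqref{spec} converges absolutely and is continuous in $f$ also for $c=\pm\frac14$. The average of these two integrals is $\Sigma(\FF f)-\mathcal P(f)$. So $\mathcal P$ converges absolutely and is continuous. It is invariant because the $K_\pi$ are. The residue theorem also gives the absolutely convergent formula
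\begin{equation}\label{diff}
\Sigma(f)-\Sigma(\FF f)=\int_\Pi\sum_{s_0}\Res_{s=s_0}K_\pi(s,f)\,d\pi .
\end{equation}
Since $K_{\pi^\vee}(-s,\FF f)=K_\pi(s,f)$, the right side is $\mathcal P(\FF f)-\mathcal P(f)$. The vanishing assertions follow from Proposition \ref{prop:div} and Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
After an imaginary shift in $s$ we may assume that the representation $\pi$ containing $\varphi$ is trivial on $\RR_{>0}^2$. We have $Z(f,s,\varphi)=(\pi_{s-1/2}(f)\varphi)(1)$. In the split case apply \eqref{Ih} and \eqref{vanish} with $r=r'=1$. In the division case apply \eqref{Ih2} and Proposition \ref{prop:div}.
\end{proof}

\section{An identity between residues}\label{sec:res}

\subsection{A lemma on meromorphic germs}
Fix $a\geq1$ and an ordering $w$ of $\{1,\dots,a\}$. A pair $(i,j)$ with $i<j$ is an \textbf{inversion} if $j$ precedes $i$ in $w$. Let $\Asc(w)$ be the set of $i<a$ for which $(i,i+1)$ is not an inversion.

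Let $\Psi$ be a germ at $0$ of a meromorphic function of $z_1,\dots,z_a,u_1,\dots,u_{a-1}$. We call it \textbf{$w$-admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] It has at most simple poles along $z_i=u_i$ for $i<a$ and along $z_i=z_{i+1}$ for $i\in\Asc(w)$. Its only other poles, of any order, lie along $z_i=z_j$ for inversions $(i,j)$.
\item[(A2)] Suppose that $k\leq i<a$ and $k,\dots,i-1\in\Asc(w)$. Let $\Psi_{k,i}$ be the restriction of
\[
(z_k-z_{k+1})\cdots(z_{i-1}-z_i)(z_i-u_i)\Psi
\]
to $z_k=\dots=z_i=u_i$. Then $\Psi_{k,i}$ has no pole along $z_j=u_i$ for any inversion $(i,j)$.
\end{enumerate}

For $J\subset\Asc(w)$ let $R_J\Psi$ be the restriction of $\prod_{i\in J}(z_i-z_{i+1})\Psi$ to the subspace where $z_i=z_{i+1}$ for all $i\in J$. We view it as a function of $u$ and of the $z_l$ with $l\notin J$. For any $J\subset\{1,\dots,a-1\}$, let $S_J$ be the operator on meromorphic functions of these variables that applies
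\[
\sum_{j>l,\ j\notin J}\Res_{z_l=z_j}
\]
successively for all $l<a$ outside $J$, in increasing order. Its output is a function of $z_a$ and $u$.

\begin{lem}\label{lem:comb}
If $\Psi$ is $w$-admissible, then $\sum_{J\subset\Asc(w)}(-1)^{|J|}S_JR_J\Psi$ is holomorphic at $0$.
\end{lem}

\begin{proof}
For $a=1$ there are no poles. Let $a>1$. Put $\epsilon=1$ if $1\in\Asc(w)$ and $\epsilon=0$ otherwise. Define
\begin{equation}\label{Psi'}
\Psi':=\sum_{(1,j)\text{ inversion}}\Res_{z_1=z_j}\Psi=\frac1{2\pi i}\oint\Psi\,dz_1-\Res_{z_1=u_1}\Psi-\epsilon\Res_{z_1=z_2}\Psi .
\end{equation}
The integral is over a fixed small circle, and the other variables are much smaller than its radius.

Let $J\subset\Asc(w)\setminus\{1\}$. Suppose that $\epsilon=1$ and that the equations attached to $J$ identify $z_j$ with $z_2$. Then $1,2,\dots,j$ occur in this order in $w$, so $(1,j)$ is not an inversion. Thus, at a general point of the subspace attached to $J$, the poles in $z_1$ enclosed in the first expression for $\Psi'$ stay apart from those not enclosed. So $R_J$ commutes with this contour integral, and
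\[
R_J\Psi'=\sum_{j>1,\ j\notin J}\Res_{z_1=z_j}R_J\Psi-\epsilon R_{J\cup\{1\}}\Psi .
\]
The alternating sums for $\Psi$ and $\Psi'$ are therefore equal. By induction it remains to show that $\Psi'$ is admissible for the induced ordering of $\{2,\dots,a\}$, with $u_1$ as a holomorphic parameter.

For (A1), use the second expression in \eqref{Psi'}. The integral has only those poles of $\Psi$ that do not involve $z_1$. The second term could acquire poles along $z_j=u_1$ for inversions $(1,j)$, but these are excluded by (A2) with $k=i=1$. If $\epsilon=1$, the third term may acquire poles along $z_2=z_j$ for inversions $(1,j)$. These are allowed, since $(2,j)$ is then an inversion too. The only remaining new candidate is $z_2=u_1$ when $\epsilon=1$. The first expression in \eqref{Psi'} has no such pole, as $j\neq2$ there.

For (A2), let $2\leq k\leq i$ and $j$ be as in that condition. Then $\Psi'_{k,i}$ is obtained by applying the three operations in \eqref{Psi'} to $\Psi_{k,i}$, which has no pole along $z_j=u_i$. The first two operations cannot create that pole. The third cannot if $k>2$, since its new poles involve $z_2$. If $k=2$, the third gives $\epsilon\Psi_{1,i}$, which has no such pole by (A2) for $\Psi$.
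\end{proof}

\subsection{Residual kernels}
We return to the split case. Let $H\subset\af_\dd$ be an $L$-hyperplane with $t(H)\leq0$, attached to blocks of lengths $a$ and $b$. Exchanging the factors of $\tG$ if necessary, assume $a\geq b$. Index the first block by $1,\dots,a$ and call its cuspidal representation $\sigma$.

For $J\subset\{1,\dots,a-1\}$ let $\dd_J$ be the datum obtained by cutting this block between $i$ and $i+1$ for each $i\notin J$. Take $z_i$ to be $x_i+i$ plus a common constant. Then $S_J$ maps meromorphic functions on $\af_{\dd_J}$ to meromorphic functions on $\af_\dd$. For $J=\{1,\dots,a-1\}$ we have $\dd_J=\dd$, and $S_J$ is the identity.

\begin{prop}\label{prop:res}
There are nonzero constants $c_J$ such that for every $f\in\Sc_1$ the function $\sum_Jc_JS_JK_{\dd_J}(\cdot,f)$ has no pole along $H$.
\end{prop}

The sum is an alternating one over Levi subgroups, in the spirit of the bilinear form of Drinfeld and Wang \cite{DW}.

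\begin{proof}
Fix a general point $\lambda^0\in H$ and choose the constant so that $z_i=x_i-x_i^0$. We keep the coordinates outside the two blocks fixed. If $H\subset H^+_{ij}$, put $u_i:=y_j^0-y_j$, so that $H^+_{ij}$ has the equation $z_i=u_i$. Here $i$ and $j$ determine each other, and $i<a$ by \eqref{count}. We keep the other $y_j$ fixed and treat the other $u_i$ as dummy variables. We must prove that our function, taken at $u=0$, is holomorphic at $z_a=0$.

\emph{Reduction to $\GL_m$.} We may assume that $f$ is a pure tensor. By continuity we may compress $I_\lambda(f)$ to a finite set of $\mathbf K$-types. The Eisenstein series on $\GL_n$ depend on neither $J$ nor $z$. So we may replace $I_\lambda(f)$ by a matrix coefficient $A(z,u)$ in the second factor, which is an operator on $\sigma_{1,x_1}\times\dots\times\sigma_{r,x_r}$. It is defined for independent variables $u_i$. Let $K_J(g,g')$ be the kernel on $\GL_m(\A)\times\GL_m(\A)$ attached to $A$ and the first list of $\dd_J$. An automorphic form orthogonal to all pseudo-Eisenstein series is zero \cite[II.1.12]{MW2}. So it suffices to prove holomorphy after integrating against two $\mathbf K$-finite pseudo-Eisenstein series $\theta'(g)$ and $\theta(g')$.

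\emph{Constant terms.} For an ordering $w$ of the whole first list, let $I_w$ be the representation induced in that order, and let $A_w$ be the operator defined by $f$ on it. Let $\mathcal M_{w'w}:I_w\to I_{w'}$ be the intertwining operator, and let $1$ denote the given ordering. Let $W_J$ be the set of orderings that preserve the order within each block of $\dd_J$. Let $R^0$ be the iterated residue along the equations of the other blocks. We claim that
\begin{equation}\label{pair}
\begin{gathered}
\iint K_J(g,g')\theta'(g)\theta(g')\,dg\,dg'=C_J\sum_{w\in W_J}R_J\Psi_w,\\
\Psi_w:=R^0\sum_{w'}\langle\mathcal M_{w'w}A_w\Phi_w,\Phi'_{w'}\rangle .
\end{gathered}
\end{equation}
Here $C_J\neq0$ depends only on $\dd_J$. The vectors $\Phi_w\in I_w$ and $\Phi'_{w'}\in I_{w'}^\vee$ are entire in $x$; they are the Mellin transforms of the data defining $\theta$ and $\theta'$.

To see this, let $p:I_1\to\pi'$ be the quotient map attached to $\dd_J$, normalized by $E(p\varphi)=R_JR^0E(\varphi)$. The transpose of $p$ is a nonzero constant multiple of the map $\iota:\pi'^\vee\to I_1^\vee$ that takes the cuspidal constant term in each block. Indeed, on each block both are embeddings of the dual of the unique irreducible quotient. By the constant term formula \cite[II.1.7]{MW2}, the cuspidal components of $E(\varphi^\vee)$ are the images of $\iota\varphi^\vee$ in the $I_w^\vee$ for $w\in W_J$. Hence
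\[
\int E(g',\varphi^\vee)\theta(g')\,dg'=C_J\sum_{w\in W_J}\langle p\mathcal M_{1w}\Phi_w,\varphi^\vee\rangle .
\]
It follows that
\[
\int K_J(g,g')\theta(g')\,dg'=C_J\sum_{w\in W_J}R_JR^0E(g,A\mathcal M_{1w}\Phi_w).
\]
Integrating against $\theta'$ and using $\mathcal M_{w'1}A\mathcal M_{1w}=\mathcal M_{w'w}A_w$ gives \eqref{pair}.

We will show that for $w\in W_\emptyset$ each term of $\Psi_w$ is admissible for the ordering that $w$ induces on $\{1,\dots,a\}$. Lemma \ref{lem:comb} then gives the proposition with $c_J=(-1)^{|J|}C_J^{-1}$. Indeed, the poles $z_i=u_i$ stay apart from the poles $z_i=z_j$ when $u=0$ and $z$ is general, so $S_J$ commutes with setting $u=0$.

\emph{Condition} (A1). Say that $l$ \emph{crosses} $l'$ if $l$ precedes $l'$ in $w$ and follows it in $w'$. Write $\mathcal M_{w'w}=r_{w'w}N_{w'w}$, where $N_{w'w}$ is the tensor product of the local normalized operators. If $l$ crosses $l'$ and both lie in our block, the corresponding factor of $r_{w'w}$ is a unit times
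\[
\frac{\Lambda(l'-l+z_l-z_{l'},\sigma,\sigma^\vee)}{\Lambda(1+l'-l+z_l-z_{l'},\sigma,\sigma^\vee)}.
\]
Along $z_l=z_{l'}$ this has a simple pole if $l'=l+1$, has a simple zero if $l'=l-1$, and is a unit otherwise. The corresponding factor of $N_{w'w}$ is holomorphic if $l<l'$. If $l>l'$ the pair is an inversion, and the only possible pole near $0$ is along $z_l=z_{l'}$.

Since $\lambda^0$ is general, crossings involving the other blocks contribute only the simple poles removed by $R^0$. By \eqref{vanish}, the only poles of $A_w$ are simple ones along $z_i=u_i$. This proves (A1).

\emph{Condition} (A2). Let $k\leq i<j$ be as in that condition. The restriction in question is zero unless the following two statements hold. First, $z_i=u_i$ is one of the hyperplanes $H^+$. Second, $i,i-1,\dots,k$ occur in this order in $w'$. Assume both.

Suppose that $j$ precedes $i$ in $w'$. Then $j$ precedes all of $k,\dots,i$ in $w'$, so it crosses none of them. If some $l\in[k,i]$ crosses $j$, then $l<i$, because $(i,j)$ is an inversion. Thus $j\geq l+2$, and this crossing gives no pole. So our term has no pole along $z_l=z_j$ for any $l\in[k,i]$. Its restriction therefore has none along $z_j=u_i$.

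Suppose instead that $j$ follows $i$ in $w'$, so that $j$ crosses $i$. By \eqref{Ih} the term is $r_{w'w}\Lambda(\lambda)$ times a matrix coefficient of $N_{w'w}h$. Consider the scalar first. After the restriction it can have a pole along $z_j=u_i$ only if $j=i+1$. That pole is simple and comes from the hyperplane $H^-$ with equation $z_{i+1}=u_i$. It is cancelled by the zero of $r_{w'w}$ along $z_{i+1}=z_i$.

It remains to show that $N_{w'w}h$, restricted to $z_k=\dots=z_i=u_i$, is regular at a general point of $z_j=u_i$. Let $O$ be the list of all indices other than $k,\dots,i,j$, ordered as in $w$. Put
\[
w_1:=(O,j,k,\dots,i),\qquad w_2:=(i,\dots,k,O,j).
\]
Since $h$ commutes with intertwining operators,
\[
N_{w'w}h=N_{w'w_2}\circ(N_{w_2w_1}h)\circ N_{w_1w}.
\]
In the two outer operators, every crossing either involves a general difference of twists or moves a larger exponent to the right of a smaller one. So they are regular. The equation $z_i=u_i$ says that $((\sigma_{x_i})^\vee)_{1/2}$ is a member of the twisted second list. Hence the middle operator is regular by Proposition \ref{prop:key}, applied at each place to $\sigma_{v,x_i}$ and a string of length $i-k+1$. At almost all places it simply preserves the spherical vector. This proves (A2).
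\end{proof}

\section{The boundary terms}\label{sec:boundary}

For an $L$-hyperplane $H\subset\af_\dd$ put
\[
\Rc_{\dd,H}(\lambda,f):=\Res_{s=s_0}K_\dd(\lambda+s,f),\qquad\text{where }\lambda+s_0\in H.
\]
This is a meromorphic function on $\af_\dd$, and it is unchanged by central twists. By \eqref{FE},
\begin{equation}\label{RFE}
\Rc_{\dd^\vee,H^\vee}(\lambda^\vee,\FF f)=-\Rc_{\dd,H}(\lambda,f),\qquad t(H^\vee)=-t(H).
\end{equation}

Let $X=(X_{\dd,H})$ be any family of meromorphic functions with the same indexing. If $t(H)\leq0$, use the notation of Proposition \ref{prop:res}, put $J_0:=\{1,\dots,a-1\}$, and define
\[
(\mathcal DX)_{\dd,H}:=-\sum_{J\neq J_0}\frac{c_J}{c_{J_0}}\,S_J\sum_{H'\supset H}X_{\dd_J,H'}.
\]
Here $H'$ runs over the $L$-hyperplanes of $\af_{\dd_J}$ that contain $H$. If $t(H)>0$, define $(\mathcal DX)_{\dd,H}$ by transporting the definition for $(\dd^\vee,H^\vee)$ along $\lambda\mapsto\lambda^\vee$. In either case only data with more blocks than $\dd$ are involved.

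\begin{lem}\label{lem:rec}
One has $\Rc_{\dd,H}(\cdot,f)=(\mathcal D\Rc(\cdot,f))_{\dd,H}$ if $t(H)\leq0$ and $f\in\Sc_1$. The same holds if $t(H)>0$ and $f\in\FF\Sc_1$.
\end{lem}

\begin{proof}
In the first case, integrate the function of Proposition \ref{prop:res} at $\lambda+s$ over a small circle in $s$, for $\lambda$ near a general point of $H$. The result is zero. The operator $S_J$ is an integral over a much smaller torus in the differences $z_l-z_a$, so it commutes with this integration. The circle encloses exactly the poles of $K_{\dd_J}$ on the hyperplanes $H'\supset H$. This gives the identity. The second case follows from the first and \eqref{RFE}, since $\FF^2\Sc_1=\Sc_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\Rc^-_{\dd,H}(\lambda,f)$ and $\Rc^+_{\dd,H}(\lambda,f)$ by descending induction on the number of blocks, using the rules
\[
\Rc^-+\Rc^+=\Rc,\qquad
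\begin{cases}\Rc^+_{\dd,H}=(\mathcal D\Rc^+)_{\dd,H}&\text{if }t(H)\leq0,\\
\Rc^-_{\dd,H}=(\mathcal D\Rc^-)_{\dd,H}&\text{if }t(H)>0.\end{cases}
\]
When both blocks have length $1$, the sum defining $\mathcal D$ is empty. The $\Rc^\pm$ are finite linear combinations of iterated residues of the $K_\dd$. So they are meromorphic in $\lambda$, unchanged by central twists, and invariant in $f$. Away from countably many hyperplanes they are continuous in $f$.

We claim that $\Rc^-$ vanishes on $\Sc_1$. Let $f\in\Sc_1$ and assume the claim for all data with more blocks than $\dd$. If $t(H)>0$, it is immediate from the definition. If $t(H)\leq0$, then Lemma \ref{lem:rec} gives
\[
\Rc^+_{\dd,H}=(\mathcal D\Rc)_{\dd,H}=\Rc_{\dd,H},
\]
so $\Rc^-_{\dd,H}=0$. The same argument shows that $\Rc^+$ vanishes on $\FF\Sc_1$.

For $\pi=\pi_\lambda\in\Pi$ put
\[
\BB(\pi,f):=\frac12\sum_H\big(\Rc^+_{\dd^\vee,H^\vee}(\lambda^\vee,\FF f)-\Rc^-_{\dd,H}(\lambda,f)\big).
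\]
This is defined for almost all $\pi$. It is continuous and invariant in $f$, and it vanishes on $\Sc_1$. Recall that $\FF^2$ is translation by an element of $G(F)$. Using this and \eqref{RFE}, we get
\begin{align*}
\BB(\pi^\vee,\FF f)-\BB(\pi,f)&=\frac12\sum_H\big(\Rc_{\dd,H}(\lambda,f)-\Rc_{\dd^\vee,H^\vee}(\lambda^\vee,\FF f)\big)\\
&=\sum_H\Rc_{\dd,H}(\lambda,f).
\end{align*}
For almost all $\pi$ this is the integrand in \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
In the division case take $\Theta=\Sigma+\mathcal P$. In the split case, extend the integral from $L^1(\Pi)$ to a linear form $\ell$ on all measurable functions modulo null functions. After averaging, we may assume that $\ell$ is invariant under $\pi\mapsto\pi^\vee$. Put
\[
\Theta(f):=\Sigma(f)+\ell\big(\BB(\cdot,f)\big).
\]
This is invariant and equals $\Sigma$ on $\Sc_1$. By Theorem \ref{thm:main} it satisfies $\Theta(f)=\Theta(\FF f)$.
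\end{proof}

\end{document}
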